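\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\tn}{{\cal T}}
\newcommand{\gP}{\gamma_{\rm P}}
\begin{document}

\title{\bf Simulated Einstein gravity\\ on a non-gravitating brane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bending of a brane in a fixed background is known to simulate
Newtonian gravity. We show that it can simulate the full nonlinear
Einstein equations. We construct a homogeneous 14-dimensional background
with a gauge four form, in which the induced metric of a minimally
coupled 3-brane reproduces Einstein solutions with matter over finite
times, with an error inversely proportional to the tension. The action
contains no curvature term. The post-Newtonian parameters take their
Einstein values, and the same gravitational constant governs local and
cosmological dynamics. The background has four extra timelike directions.
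We show that neither this number nor the total dimension can be reduced
if the Einstein response is to hold at short wavelengths, and that no
energetically stable brane can produce frame dragging of the observed sign.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{I}

A mass placed on a stretched membrane makes a dent, and the dent attracts
other masses. It is natural to ask how much of gravitation can be
accounted for in this way, by the bending of a worldsheet in a background
that has no gravitational dynamics of its own.

Carter, Uzan, Battye and Mennim~\cite{CUBM} studied this question for a
3-brane of tension $\tn$, minimally coupled to a gauge four form in a
fixed 5-dimensional bulk. They found that masses on the brane attract one
another by an inverse square law, with a coupling
\begin{equation}\label{Gold}
{\rm G}={K_{00}^{\,2}\over4\pi\tn}
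\end{equation}
set by the extrinsic curvature of the unperturbed worldsheet. The
agreement with Einstein's theory went little further. The observed light
deflection required a finely tuned extrinsic curvature, the coupling
(\ref{Gold}) had no reason to be constant or to equal its cosmological
counterpart, and the expansion law had no matter dominated era. They left
open whether a different background could do better.

The mechanism has since reappeared in other settings.
Steinacker~\cite{St12} found that extrinsic curvature couples matter to
embedding fluctuations of branes of higher codimension in matrix models.
This gives linearised equations that resemble Einstein's but are not
equivalent to them. Milgrom~\cite{Mi18} used a bent brane to model
non-relativistic modified dynamics. The embedding theory of Regge and
Teitelboim~\cite{RT} does recover Einstein's equations for free embeddings
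in 14 dimensions~\cite{BDB,Wi13}, but it takes the Einstein--Hilbert
action as its starting point. We know of no previous derivation of the
nonlinear Einstein equations from tension and minimal coupling alone.

The purpose of this article is to give one. We keep the action
of~\cite{CUBM} and change only the background. The bulk has four
coordinates $x^\mu$ and ten further coordinates $y_{\mu\nu}=y_{\nu\mu}$,
forming a Lorentzian matrix with inverse $y^{\mu\nu}$. Its metric is
\begin{equation}\label{bulk}
\dd s^2=y_{\mu\nu}\,\dd x^\mu\dd x^\nu+{\ell^2\over4}
\Big(y^{\mu\rho}y^{\nu\sigma}-{1\over2}y^{\mu\nu}y^{\rho\sigma}\Big)
\dd y_{\mu\nu}\,\dd y_{\rho\sigma}\,,
\end{equation}
where $\ell$ is a fixed length, and its four form is given in
(\ref{form}) below. It will be shown that as $\tn\to\infty$ with
\begin{equation}\label{Gnew}
{\rm G}={1\over8\pi\tn\ell^2}
\end{equation}
held fixed, the induced metric and the matter fields converge to a
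solution of
\begin{equation}\label{Ein}
R_{\mu\nu}-{1\over2}R\,\gamma_{\mu\nu}+\Lambda\gamma_{\mu\nu}
=8\pi{\rm G}\,\tau_{\mu\nu}\,,
\end{equation}
provided the usual constraints hold initially. The error is
${\cal O}(\ell^2)$. No weak field, slow motion or symmetry assumption is
needed, and a single background serves for all solutions.

The metric (\ref{bulk}) has nine spacelike and five timelike directions,
and we shall see that this is forced. In the short wavelength regime used
in~\cite{CUBM}, no background with fewer directions of either kind can
reproduce even the linearised Einstein equations. Moreover, at any
wavelength, frame dragging of the observed sign requires perturbations of
negative energy. This excludes every energetically stable model of this
kind, whatever its codimension and however it is tuned.

The plan of the article is as follows. Section~\ref{II} treats linear
perturbations in arbitrary codimension and derives these restrictions.
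The background is presented in section~\ref{III}. Section~\ref{IV} obtains
the exact equation of motion and its Einstein limit, with the error
estimate proved in the appendix. An exact Friedmann equation is derived in
section~\ref{V}, and the limitations of the model are discussed in
section~\ref{VI}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Worldsheet perturbations in arbitrary codimension}\label{II}

We consider a Lorentzian worldsheet of dimension $p\geq3$, with induced
metric $\gamma_{\mu\nu}$ and volume element
$\dd{\cal S}=\sqrt{-\gamma}\,\dd^px$. The bulk carries a prescribed
metric, of any dimension and signature, and a prescribed $p$-form $A$.
The action is
\begin{equation}\label{action}
{\cal I}=-\tn\int\dd{\cal S}+\int A+{\cal I}_{\rm m}[\gamma,\Psi]\,,
\qquad\tn>0\,.
\end{equation}
The matter fields $\Psi$ are coupled only to the induced metric. Their
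stress tensor is defined by
$\delta{\cal I}_{\rm m}={1\over2}\int\tau^{\mu\nu}\delta\gamma_{\mu\nu}\,
\dd{\cal S}$, and is conserved when the matter equations hold. Greek
indices refer to the worldsheet, $a,b$ to its space directions, and $X$ to
the normal directions. We use the MTW sign conventions, and write $\kappa$
for the coefficient of $\tau_{\mu\nu}$ in Einstein's equations, so that
$\kappa=8\pi{\rm G}$ when $p=4$.

Take a reference solution without matter, with second fundamental tensor
$K_{\mu\nu}{}^X$. A small normal displacement $\xi^X$ changes the induced
metric by
\begin{equation}\label{h}
h_{\mu\nu}=-2K_{\mu\nu X}\,\xi^X\,.
\end{equation}
In the presence of a weak source, the action to second order is
\begin{equation}\label{I2}
{\cal I}^{(2)}=\int\Big({\tn\over2}\,\xi_X({\cal D}\xi)^X
-\tau^{\mu\nu}K_{\mu\nu X}\,\xi^X\Big)\dd{\cal S}\,.
\end{equation}
The second variation of the volume contributes the wave operator $\Box$ of
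the normal bundle and undifferentiated curvature terms~\cite{Gu93,BC95}.
The form $A$ contributes terms with at most one derivative, since the
force it exerts depends only on position and tangent plane. Hence
\begin{equation}\label{lin}
\tn({\cal D}\xi)^X=K_{\mu\nu}{}^X\tau^{\mu\nu}\,,\qquad
{\cal D}=\Box+\hbox{terms of lower order}\,.
\end{equation}

\subsection{Simulation of linearised Einstein gravity}

By the short wavelength regime we mean, as in~\cite{CUBM}, that in which
only the highest derivatives in ${\cal D}$ are retained. For a source with
wave covector $k_\mu$, equations (\ref{h}) and (\ref{lin}) then give
\begin{equation}\label{resp}
h_{\mu\nu}={2\over\tn k^2}\,Q_{\mu\nu\rho\sigma}\tau^{\rho\sigma}\,,
\qquad Q_{\mu\nu\rho\sigma}=K_{\mu\nu}{}^XK_{\rho\sigma X}\,.
\end{equation}
The tensor $Q$ also appears in~\cite{St12}. In codimension one,
(\ref{resp}) gives back (\ref{Gold}). The corresponding prediction of
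Einstein's theory is, up to a gauge term $k_{(\mu}\chi_{\nu)}$,
\begin{equation}\label{respE}
h_{\mu\nu}={2\kappa\over k^2}\,P_{\mu\nu\rho\sigma}\tau^{\rho\sigma}\,,
\qquad P_{\mu\nu\rho\sigma}=\gamma_{\mu(\rho}\gamma_{\sigma)\nu}
-{\gamma_{\mu\nu}\gamma_{\rho\sigma}\over p-2}\,.
\end{equation}

Suppose that (\ref{resp}) and (\ref{respE}) agree, up to gauge, for all
conserved sources with spacelike $k_\mu$. These are the sources that are
stationary in some frame. Contraction with a second conserved source
removes the gauge term, so the bilinear form $\Delta=Q-\kappa\tn P$
vanishes on any pair of symmetric tensors annihilated by the same
spacelike $k_\mu$. If $u$ and $w$ span a timelike plane, there is a
spacelike $k$ orthogonal to both, and therefore
\begin{equation}
\Delta_{\mu\nu\rho\sigma}\,u^\mu u^\nu w^\rho w^\sigma=0\,.
\end{equation}
This polynomial vanishes on an open set of pairs $(u,w)$, and so vanishes
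identically. Since tensors of the form $u^\mu u^\nu$ span all symmetric
tensors, $\Delta=0$. The necessary and sufficient condition for agreement
is thus
\begin{equation}\label{crit}
K_{\mu\nu}{}^XK_{\rho\sigma X}=\kappa\tn P_{\mu\nu\rho\sigma}\,.
\end{equation}

The quadratic form $P$ is nondegenerate. On trace-free tensors it is
negative on the $p-1$ components $\tau^{0a}$ and positive on the others.
On $\gamma^{\mu\nu}$ it takes the negative value $-2p/(p-2)$. Condition
(\ref{crit}) says that $\tau^{\mu\nu}\mapsto\tau^{\mu\nu}K_{\mu\nu}{}^X$ is
an isometry from this space, with metric $\kappa\tn P$, into the normal
space. It is therefore injective, and we reach the following conclusion.

\begin{quote}\em
A brane with action (\ref{action}) can reproduce the linearised Einstein
response at short wavelengths only if it has at least $p(p-1)/2$ spacelike
and $p$ timelike normal directions. For $p=4$ the bulk must have at least
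14 dimensions, with at least four extra times.
\end{quote}

\subsection{Frame dragging when $p=4$}

A much weaker observational requirement already leads to timelike normals.
Consider the part of the stress tensor of a steadily rotating body that is
linear in its angular velocity. This has only the components
$\tau^{0a}=j^a$, with $\partial_aj^a=0$. In the parametrised
post-Newtonian formalism~\cite{Will} it produces
\begin{equation}\label{drag}
h_{0a}=-{1\over2}(4\gP+4+\alpha_1)\,{\rm G}\int
{j_a({\bf x}')\over|{\bf x}-{\bf x}'|}\,\dd^3x'\,,
\end{equation}
where $\gP$ is the light deflection parameter. The combination
$4\gP+4+\alpha_1$ equals 8 in Einstein's theory. Gravity Probe B measured
$0.95\pm0.18$ times this value~\cite{GPB}.

Comparing the gauge invariant quantity $\tau^{\mu\nu}h_{\mu\nu}$ in
(\ref{resp}) and (\ref{drag}) for a single Fourier mode gives
\begin{equation}\label{Qj}
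Q_{\mu\nu\rho\sigma}\tau^{\mu\nu}\tau^{\rho\sigma}
=-2\pi{\rm G}\tn\,(4\gP+4+\alpha_1)\,j_aj^a\,.
\end{equation}
This holds for every $j^a$, since every $j^a$ is transverse to some wave
vector. The observed sign therefore makes $Q$ negative definite on a
3-dimensional space, which requires three timelike normals. If all the
normals are spacelike, the left hand side is a sum of squares and
\begin{equation}\label{alpha}
\alpha_1\leq-4(1+\gP)\,.
\end{equation}
In particular, the isotropic configuration tuned in~\cite{CUBM} to give
$\gP=1$ has $K_{0a}=0$, and hence $\alpha_1=-8$, the value familiar from
stratified scalar theories~\cite{Will}. This was not visible there because
the source was taken to be at rest.

The sign problem persists when the lower order terms in ${\cal D}$ are
kept. Suppose that the reference solution and the background are invariant
under a time translation. The energy of a time independent displacement is
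minus its action per unit time, which to second order is
${\cal E}[\xi]=-{1\over2}\tn\int\xi_X({\cal D}\xi)^X$. Here the integral is
taken per unit time. For a stationary response that decays at infinity,
(\ref{h}) and (\ref{lin}) give
\begin{equation}\label{energy}
\int\tau^{\mu\nu}h_{\mu\nu}=-2\tn\int\xi_X({\cal D}\xi)^X
=4\,{\cal E}[\xi]\,.
\end{equation}
With the observed sign in (\ref{drag}) the left hand side is negative,
since the Coulomb kernel is positive definite.

\begin{quote}\em
In any codimension and at any wavelength, a stationary brane that produces
frame dragging of the observed sign has perturbations of negative energy.
If it is energetically stable, its post-Newtonian parameters obey
(\ref{alpha}).
\end{quote}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homogeneous background and reference configuration}\label{III}

We now construct a background that attains these bounds. For general $p$,
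the bulk is the product of ${\mathbb R}^p$ with the space of Lorentzian
matrices $y_{\mu\nu}$, and its metric is (\ref{bulk}). Define
\begin{equation}
\Sigma=\sqrt{-y}\;\dd x^0\wedge\dots\wedge\dd x^{p-1}\,,
\end{equation}
where $y$ under the root is the determinant. Let $\Sigma_{\mu\nu}$ be the
$(p-2)$-form obtained by contracting $\Sigma$ with $\partial/\partial
x^\mu$ and then with $\partial/\partial x^\nu$, so that
\begin{equation}\label{Sig}
\dd x^\alpha\wedge\dd x^\beta\wedge\Sigma_{\mu\nu}=
(\delta^\alpha_\mu\delta^\beta_\nu-\delta^\alpha_\nu\delta^\beta_\mu)\,
\Sigma\,.
\end{equation}
The gauge form, with the charge of the brane absorbed into it, is taken to
be
\begin{equation}\label{form}
A=\tn\Big[(1-\Lambda\ell^2)\,\Sigma-{\ell^2\over4}\,
y^{\mu\alpha}y^{\nu\beta}y^{\rho\sigma}\,
\dd y_{\alpha\rho}\wedge\dd y_{\sigma\beta}\wedge\Sigma_{\mu\nu}\Big]\,,
\end{equation}
where $\Lambda$ is a constant. We set
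\begin{equation}\label{kappa}
\kappa={1\over\tn\ell^2}\,.
\end{equation}

Both (\ref{bulk}) and (\ref{form}) are invariant under orientation
preserving affine transformations of $x^\mu$, with $y_{\mu\nu}$
transforming as a tensor. This group acts transitively, so the background
is homogeneous. The metric on the $y$ directions is of the type introduced
by DeWitt~\cite{DW}, and a metric on the 14-dimensional bundle of metrics
has been considered for other purposes by Weinstein~\cite{We21}. The
bending modes will be the Goldstone fields of the breaking of
$GL(p,{\mathbb R})$ to the Lorentz group, whose identification with the
metric is an old idea~\cite{BO,To11}.

We take the brane to be a graph $y_{\mu\nu}=y_{\mu\nu}(x)$, and write
$\theta_{\lambda\mu\nu}=\partial_\lambda y_{\mu\nu}$. In this section
indices are moved with $y_{\mu\nu}$. Introduce the contractions
\begin{equation}
s_\lambda=\theta_{\lambda\mu}{}^\mu\,,\quad
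z_\nu=\theta^\mu{}_{\mu\nu}\,,\quad
I_1=\theta_{\lambda\mu\nu}\theta^{\lambda\mu\nu}\,,\quad
I_2=\theta_{\lambda\mu\nu}\theta^{\mu\lambda\nu}\,.
\end{equation}
The induced metric is exactly
\begin{equation}\label{ind}
\gamma_{\mu\nu}=y_{\mu\nu}+{\ell^2\over4}\Big(
\theta_{\mu\rho\sigma}\theta_\nu{}^{\rho\sigma}-{1\over2}s_\mu s_\nu\Big)\,.
\end{equation}
By (\ref{Sig}), the pull-back of the gauge form is exactly
\begin{equation}\label{pull}
A=\Big[\tn-{\Lambda\over\kappa}+{1\over4\kappa}\big(I_2-z^2\big)\Big]
\Sigma\,.
\end{equation}
Expanding the determinant of (\ref{ind}), we find that the terms
proportional to $\tn$ cancel, leaving
\begin{equation}\label{expand}
-\tn\,\dd{\cal S}+A={1\over2\kappa}\Big[-{1\over4}I_1+{1\over8}s^2
+{1\over2}\big(I_2-z^2\big)-2\Lambda+{\cal O}(\ell^2)\Big]\Sigma\,.
\end{equation}
The remainder is at least quartic in $\theta$.

When $\Lambda=0$ the flat configuration $y_{\mu\nu}=\eta_{\mu\nu}$ is
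therefore an exact solution. Its normal directions are the $y$ directions,
and $h_{\mu\nu}=\delta y_{\mu\nu}$. By (\ref{h}), $Q$ is one quarter of the
inverse of the normal metric. The tensor
$\eta^{\mu(\rho}\eta^{\sigma)\nu}-{1\over2}\eta^{\mu\nu}\eta^{\rho\sigma}$
has inverse $P$, so $Q=P/\ell^2$, which is condition (\ref{crit}). The
normal space has exactly the minimal dimension and signature found above.

At quadratic order $I_2-z^2$ is a divergence. The linearised equation of
motion is thus
\begin{equation}\label{dD}
\Box h_{\mu\nu}=-2\kappa P_{\mu\nu\rho\sigma}\tau^{\rho\sigma}\,,
\end{equation}
at all wavelengths and for every $\ell$. Conservation of the source makes
the retarded solution obey
$\partial^\mu(h_{\mu\nu}-{1\over2}\eta_{\mu\nu}h)=0$, so this solution is
precisely the linearised Einstein field in de Donder gauge.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
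\section{Nonlinear configurations}\label{IV}

\subsection{Simulation of Einstein gravity}

The second term of (\ref{form}) played no part in (\ref{dD}). Its role is
to supply the correct nonlinear interactions. Let
$\Gamma^\alpha_{\mu\nu}$ and $R$ be the connection and scalar curvature of
$y_{\mu\nu}(x)$, and put $\Gamma^\alpha=y^{\mu\nu}\Gamma^\alpha_{\mu\nu}$.
The Christoffel formula gives
\begin{equation}
\Gamma^\alpha=z^\alpha-{1\over2}s^\alpha\,,\qquad
\Gamma^\beta_{\alpha\beta}={1\over2}s_\alpha\,,\qquad
y^{\mu\nu}\Gamma^\alpha_{\mu\beta}\Gamma^\beta_{\nu\alpha}
=-{1\over4}I_1+{1\over2}I_2\,.
\end{equation}
Now $\sqrt{-y}\,R$ differs by a divergence from $\sqrt{-y}\,L_{\rm E}$,
where
\begin{equation}
L_{\rm E}=y^{\mu\nu}\big(\Gamma^\alpha_{\mu\beta}\Gamma^\beta_{\nu\alpha}
-\Gamma^\alpha_{\mu\nu}\Gamma^\beta_{\alpha\beta}\big)
=-{1\over4}I_1+{1\over2}I_2-{1\over2}z\cdot s+{1\over4}s^2\,.
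\end{equation}
Since $\Gamma_\alpha\Gamma^\alpha=z^2-z\cdot s+{1\over4}s^2$, we have the
identity
\begin{equation}\label{key}
L_{\rm E}-{1\over2}\Gamma_\alpha\Gamma^\alpha=
\Big(-{1\over4}I_1+{1\over8}s^2\Big)+{1\over2}\big(I_2-z^2\big)\,.
\end{equation}
The construction rests on this decomposition. The first bracket is what a
volume term provides, and the second is the pull-back of a differential
form. Comparison with (\ref{expand}) shows that, as $\ell\to0$ at fixed
$\kappa$, the brane action tends up to a boundary term to
\begin{equation}\label{I0}
{\cal I}_0={1\over2\kappa}\int\Big(R-2\Lambda
-{1\over2}\Gamma_\alpha\Gamma^\alpha\Big)\Sigma+{\cal I}_{\rm m}[y,\Psi]\,.
\end{equation}
This is the known action for Einstein's theory with a harmonic gauge
fixing term~\cite{Br10}. Its field equation is
\begin{align}\label{red}
R_{\mu\nu}-{1\over2}R\,y_{\mu\nu}+\Lambda y_{\mu\nu}-\kappa\tau_{\mu\nu}
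={}&\nabla_{(\mu}\Gamma_{\nu)}-{1\over2}y_{\mu\nu}\nabla_\alpha\Gamma^\alpha
+\Gamma_\alpha\Gamma^\alpha_{\mu\nu}\nonumber\\
&-{1\over2}\Gamma_\mu\Gamma_\nu
-{1\over4}y_{\mu\nu}\Gamma_\alpha\Gamma^\alpha\,.
\end{align}
Every Einstein solution in harmonic coordinates, $\Gamma^\alpha=0$,
satisfies (\ref{red}). The converse is the standard propagation of
constraints~\cite{CB,Br10}. If $\Gamma^\alpha=0$ and the Hamiltonian and
momentum constraints hold initially, then (\ref{red}) gives
$\partial_0\Gamma^\alpha=0$ there. The divergence of (\ref{red}) is a
homogeneous wave equation for $\Gamma^\alpha$, which therefore remains
zero.

\subsection{Exact equation of motion}

Convergence of actions does not imply convergence of solutions,
particularly when the energy is indefinite. We must therefore examine the
equation of motion at finite tension.

We assume that the matter is described by tensor fields $\Psi$, that
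$\tau^{\mu\nu}$ is a smooth algebraic function of $\gamma$ and $\Psi$, and
that the matter equations are equivalent to a symmetric hyperbolic system
\begin{equation}\label{matter}
B^\mu(\gamma,\Psi)\,\nabla_{\!\mu}\Psi=S(\gamma,\Psi)\,,
\end{equation}
supplemented if necessary by initial constraints that it preserves. Here
$\nabla$ is the connection of $\gamma$, the matrices $B^\mu$ are symmetric,
and $B^0$ is positive definite. Scalar fields, Maxwell fields, and perfect
fluids with positive density and a positive subluminal sound speed are of
this type~\cite{FR}.

Write $\varepsilon=\ell^2$, let $y^A$ be the independent components of
$y_{\mu\nu}$, and express (\ref{ind}) as
\begin{equation}
\gamma_{\mu\nu}=y_{\mu\nu}+\varepsilon M_{AB}(y)\,
\partial_\mu y^A\partial_\nu y^B\,,
\end{equation}
where $M_{AB}$ is nondegenerate. The total stress tensor of the brane is
$-\tn H^{\mu\nu}$, with
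\begin{equation}
H^{\mu\nu}=\gamma^{\mu\nu}-\varepsilon\kappa\,\tau^{\mu\nu}\,.
\end{equation}
Any displacement of a graph is the sum of a change in $y^A$ and a
tangential displacement. The latter gives no new equation once the matter
equations hold, by reparametrisation invariance. Varying $\kappa{\cal I}$
with respect to $y^A$ gives
\begin{align}\label{exact}
0={}&\partial_\mu\big(\sqrt{-\gamma}\,H^{\mu\nu}M_{AB}\,\partial_\nu y^B\big)
-{1\over2}\sqrt{-\gamma}\,H^{\mu\nu}\,\partial_AM_{BC}\,
\partial_\mu y^B\partial_\nu y^C\nonumber\\
&-{1\over2\varepsilon}\big(\sqrt{-\gamma}\,H^{\mu\nu}
-\sqrt{-y}\,y^{\mu\nu}\big)\partial_Ay_{\mu\nu}
-\Lambda\,\partial_A\sqrt{-y}+w_A\,,
\end{align}
where $w_A$ is the variational derivative of
${1\over4}\sqrt{-y}\,(I_2-z^2)$. This last Lagrangian has the form
$c^{\mu\nu}_{AB}(y)\,\partial_\mu y^A\partial_\nu y^B$, with $c$
antisymmetric in $\mu\nu$, so $w_A$ contains no second derivatives. The
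bracket multiplying $1/\varepsilon$ is a smooth function of
$(y,\partial y,\Psi,\varepsilon)$ that vanishes at $\varepsilon=0$. Equation
(\ref{exact}) thus extends smoothly to $\varepsilon=0$, where it is the
field equation of (\ref{I0}).

The matter equations imply $\nabla_{\!\mu}H^{\mu\nu}=0$, that is,
\begin{equation}
\partial_\mu\big(\sqrt{-\gamma}\,H^{\mu\nu}\big)=
-\sqrt{-\gamma}\,H^{\mu\lambda}\,\Gamma^\nu_{\mu\lambda}[\gamma]\,.
\end{equation}
This removes all derivatives of $\Psi$ from (\ref{exact}). The connection
of the induced metric has the form
\begin{equation}\label{conn}
\Gamma^\nu_{\mu\lambda}[\gamma]=\varepsilon\gamma^{\nu\rho}M_{BC}\,
\partial_\rho y^B\,\partial_\mu\partial_\lambda y^C+
\hbox{a smooth function of }(y,\partial y,\varepsilon)\,.
\end{equation}
The second derivatives in (\ref{exact}) therefore occur only in the
combination
\begin{equation}
\sqrt{-\gamma}\,\big(M_{AC}-\varepsilon\gamma^{\nu\rho}M_{AB}M_{CD}\,
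\partial_\nu y^B\partial_\rho y^D\big)\,
H^{\mu\lambda}\partial_\mu\partial_\lambda y^C\,.
\end{equation}
The matrix in brackets is invertible for small $\varepsilon$. Given the
matter equations, the exact equation of motion is consequently equivalent
to
\begin{equation}\label{wave}
H^{\mu\nu}\partial_\mu\partial_\nu y^A=F^A(y,\partial y,\Psi,\varepsilon)\,,
\end{equation}
with $F^A$ smooth up to and including $\varepsilon=0$. The indefinite
metric $M_{AB}$ no longer multiplies the highest derivatives, and all the
bending modes share one characteristic cone. It is shown in the appendix
that (\ref{wave}) and (\ref{matter}) together form a symmetric hyperbolic
system depending regularly on $\varepsilon$. This yields our main result.

\begin{quote}\em
Let $(\hat y_{\mu\nu},\hat\Psi)$ be a smooth solution of Einstein's
equations with constants $\kappa$ and $\Lambda$, given in harmonic
coordinates on the slab $[0,t_*]\times{\mathbb R}^{p-1}$. Suppose that all
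its derivatives are bounded, and that its values lie in a compact subset of
the region where $y^{00}<0$ and the matrices $y^{ab}$ and $B^0$ are positive
definite. Give the brane the initial values of $\hat y$ and
$\partial_0\hat y$, together with matter data that satisfy the matter
constraints and differ from $\hat\Psi$ by ${\cal O}(\ell^2)$ in every $C^n$
norm. Then there is an $\ell_0>0$ such that, for $\ell\leq\ell_0$ and
$\tn=1/(\kappa\ell^2)$, the brane equations in the background
(\ref{bulk}), (\ref{form}) have a smooth solution on the whole slab. For
every $n$ it satisfies
\begin{equation}\label{main}
\Vert\gamma_{\mu\nu}-\hat y_{\mu\nu}\Vert_{C^n}
+\Vert\Psi-\hat\Psi\Vert_{C^n}\leq c_n\,\ell^2\,,
\end{equation}
where $c_n$ is independent of $\ell$.
\end{quote}

For scalar fields and fluids with no metric dependent constraints, the
matter data can simply be those of $\hat\Psi$. The hypotheses allow both
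asymptotically flat and spatially periodic solutions, and do not require
$\hat y$ to be close to a flat metric.

\subsection{Observational constraints when $p=4$}

The post-Newtonian order of the corrections follows by power counting.
Consider an isolated system of size $L$, density $\rho$ and typical
velocity $v$, with no incoming waves and with $\Lambda$ negligible. Then
$y-\eta\sim v^2$, $\partial_0\sim v/L$, and the Newtonian Lagrangian
density is of order $\rho v^2\sim v^4/(\kappa L^2)$.

The leading corrections to (\ref{I0}) are the quartic term in
(\ref{expand}), of order $\ell^2\theta^4/\kappa$, and the matter term
${1\over2}\ell^2\tau^{\mu\nu}M_{AB}\,\partial_\mu y^A\partial_\nu y^B$. Both
are smaller than the Newtonian Lagrangian by a factor $(\ell/L)^2v^4$.
Likewise the $00$, $0a$ and $ab$ components of $\gamma-y$ are at most of
order $(\ell/L)^2$ times $v^6$, $v^5$ and $v^4$ respectively. All these
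terms lie beyond first post-Newtonian order. The post-Newtonian parameters
therefore have their Einstein values even at finite tension, including the
nonlinearity parameter $\beta=1$, which a linear analysis cannot reach.

As an illustration, $\tn=(1\,{\rm TeV})^4$ corresponds by (\ref{Gnew}) to
$\ell\simeq0.5$~mm. At the surface of the Sun, $(\ell/L)^2v^4$ is then of
order $10^{-36}$. In empty regions $H^{\mu\nu}=\gamma^{\mu\nu}$, so the
characteristic speed of the simulated gravitational waves is exactly that
of light.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cosmological matching conditions}\label{V}

Spatially flat homogeneous configurations can be treated exactly. For
$p=4$, write
\begin{equation}
y_{\mu\nu}\,\dd x^\mu\dd x^\nu=-b^2a^6\,\dd t^2+a^2\,\dd{\bf x}^2\,,
\end{equation}
where $a$ and $b$ depend only on $t$. By (\ref{ind}), the induced metric is
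$-\nu^2\dd t^2+a^2\dd{\bf x}^2$ with
\begin{equation}\label{nu}
\nu^2=b^2a^6+6\ell^2\Big({\dot a\over a}\Big)^2
-{\ell^2\over2}\Big({\dot b\over b}\Big)^2\,.
\end{equation}
The second term of (\ref{form}) vanishes on such a configuration, and
Euclidean symmetry leaves only the equations for $a$ and $b$. For a
comoving fluid whose density $\rho(a)$ is fixed by the conservation law,
these follow from the Lagrangian
\begin{equation}
{\cal L}=-(\tn+\rho)\,a^3\nu+\tn(1-\Lambda\ell^2)\,b\,a^6\,.
\end{equation}
Its conserved energy is
\begin{equation}\label{E}
E=(\tn+\rho){b^2a^9\over\nu}-\tn(1-\Lambda\ell^2)\,b\,a^6\,,
\end{equation}
and the equation for $b$ is
\begin{equation}
{\dd\over\dd t}\Big[(\tn+\rho){\ell^2a^3\over2\nu}\,{\dot b\over b}\Big]
=-E\,.
\end{equation}
The conditions $E=0$ and $\dot b=0$ are thus exactly preserved at finite
tension. They are the counterparts of the Hamiltonian constraint and the
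harmonic condition. When they hold, the equation for $a$ follows from
energy conservation wherever $\dot a\neq0$, and (\ref{E}) gives
$ba^3/\nu=(1-\Lambda\ell^2)/(1+\rho/\tn)$. Substituting in (\ref{nu}), and
using a prime for the proper time derivative $\nu^{-1}\dd/\dd t$, we obtain
the exact Friedmann equation
\begin{equation}\label{Fr}
\Big({a'\over a}\Big)^2={1\over6\ell^2}\left[1-
\Big({1-\Lambda\ell^2\over1+\rho/\tn}\Big)^2\right]\,.
\end{equation}
The expansion rate never exceeds $1/(\sqrt6\,\ell)$. At densities small
compared with the tension,
\begin{equation}
\Big({a'\over a}\Big)^2={8\pi{\rm G}\rho+\Lambda\over3}
\left[1-{3\rho\over2\tn}-{\Lambda\ell^2\over2}+{\cal O}(\ell^4)\right]\,.
\end{equation}
This is the standard law, with the usual radiation and matter dominated
eras, and its coupling is the same constant (\ref{Gnew}) that governs
local attraction. For $\tn=(1\,{\rm TeV})^4$ the correction at
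nucleosynthesis is below $10^{-23}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}\label{VI}

\subsection{Viability of the model}

The difficulties identified in~\cite{CUBM} do not arise here. The coupling
${\rm G}$ is a constant of the background, the post-Newtonian parameters
need no tuning of the extrinsic curvature, and no transition scale
separates local from cosmological gravity. The model has limitations of
its own, however.

\begin{itemize}
\item Firstly, it has modes of negative energy. In the limit $\ell\to0$
they are the usual unphysical modes of the harmonic gauge, and the
constraints remove them. At finite $\ell$ there is no gauge symmetry to do
so, and the constraints are in general preserved only up to
${\cal O}(\ell^2)$. The constants in (\ref{main}) depend on the solution
and on $t_*$, and we make no claim of long term or quantum stability. By
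(\ref{energy}), negative energy modes occur in every model of the form
(\ref{action}) that has the observed frame dragging.

\item Secondly, the constraints are conditions on the initial data. They
hold automatically for the retarded linear field of a conserved source,
but the brane also has solutions that violate them, such as the
cosmologies with $E\neq0$.

\item Thirdly, the background is prescribed. The numerical coefficients in
(\ref{bulk}) and (\ref{form}) have been chosen, the smallness of
$\Lambda\ell^2$ is not explained, and no bulk field equation has been
imposed.

\item Fourthly, the lower bound on the number of extra times concerns the
short wavelength response. We have not excluded a single-time bulk that
imitates Einstein gravity only at long wavelengths, through the lower order
terms in ${\cal D}$. Such a model would still be subject to
(\ref{energy}).
\end{itemize}

\subsection{Conclusions}

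The simulation of gravity by worldsheet bending is not restricted to the
Newtonian limit. Tension and minimal coupling to a four form, in one fixed
homogeneous background, suffice to reproduce the nonlinear Einstein
equations with a controlled error. This is possible because the harmonic
gauge Einstein Lagrangian splits, as in (\ref{key}), into the leading part
of a volume and the pull-back of a form. The required dimension and
signature are exactly those dictated by the linear response. With
energetic stability imposed, bending can simulate Newtonian attraction and
light deflection, but it cannot simulate the dragging of inertial frames.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Symmetric hyperbolic formulation}

We prove the estimate (\ref{main}). Introduce $q^A_\mu$ as independent
unknowns in place of $\partial_\mu y^A$, express $\gamma$, $H$ and $F$ in
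terms of them, and put $U=(y,q,\Psi)$. Equation (\ref{wave}) is replaced by
\begin{align}\label{first}
\partial_0y^A&=q_0^A\,,\nonumber\\
-H^{00}\partial_0q^A_0-2H^{0a}\partial_aq^A_0-H^{ab}\partial_aq^A_b&=-F^A\,,\\
H^{ab}\big(\partial_0q^A_b-\partial_bq^A_0\big)&=0\,.\nonumber
\end{align}
The matrices $N^\mu$ multiplying $\partial_\mu(y,q)$ are symmetric, and
$N^0={\rm diag}(1,-H^{00},H^{ab})$ is positive definite for small
$\varepsilon$. The first and last equations give
$\partial_0(q_b-\partial_by)=0$. The relation $q=\partial y$ is therefore
preserved, and solutions of (\ref{first}) with the stated data solve
(\ref{wave}).

The matter equation contains derivatives of $q$ through the connection, so
the combined system is not yet symmetric. In (\ref{conn}), write the second
derivative as $\partial_\mu q^C_\lambda$. For a tensor field we then have
\begin{equation}
\nabla_{\!\mu}\Psi=\partial_\mu\Psi+\varepsilon\,Y(U,\varepsilon)\,
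\partial_\mu(y,q)+\hbox{a smooth function of }(U,\varepsilon)\,,
\end{equation}
with the same matrix $Y$ for every $\mu$. The principal part of
(\ref{first}) and (\ref{matter}) is consequently
\begin{equation}
\begin{pmatrix}N^\mu&0\\0&B^\mu\end{pmatrix}Z\,\partial_\mu U\,,\qquad
Z=\begin{pmatrix}1&0\\ \varepsilon Y&1\end{pmatrix}\,.
\end{equation}
Multiplication by the invertible matrix $Z^{\rm T}$ gives an equivalent
system
\begin{equation}\label{sym}
{\cal A}^\mu(U,\varepsilon)\,\partial_\mu U={\cal F}(U,\varepsilon)\,,
\end{equation}
with ${\cal A}^\mu$ symmetric and ${\cal A}^0$ positive definite. Its
coefficients are smooth for small $\varepsilon$, and for $U$ in a fixed
neighbourhood of the closure of the range of
$\hat U=(\hat y,\partial\hat y,\hat\Psi)$, which is compact. By
(\ref{red}), $\hat U$ solves (\ref{sym}) with $\varepsilon=0$.

Put $V=U-\hat U$. Taylor's formula turns (\ref{sym}) into
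\begin{equation}\label{diff}
{\cal A}^\mu(\hat U+V,\varepsilon)\,\partial_\mu V=
{\cal C}(x,V,\varepsilon)\,V+\varepsilon\,r(x,\varepsilon)\,.
\end{equation}
There are positive $\delta$ and $\varepsilon_1$ such that, for
$|V|\leq\delta$ and $\varepsilon\leq\varepsilon_1$, the coefficients and all
their derivatives are bounded, ${\cal A}^0$ is uniformly positive, and the
characteristic speeds are bounded by a constant $c$.

Choose any unit ball in space. Multiply $r$ and the initial value of $V$
by a smooth cut-off, equal to one within distance $ct_*$ of the ball,
using translates of the same cut-off for all balls. The data and source of
the modified problem are ${\cal O}(\varepsilon)$ in every Sobolev norm,
uniformly in the position of the ball. Define
\begin{equation}
e_m(t)^2=\sum_{|\alpha|\leq m}\int\partial^\alpha V\cdot
{\cal A}^0\,\partial^\alpha V\;\dd^{p-1}x\,,
\end{equation}
where the derivatives are spatial. Fix an integer $m_0>(p+1)/2$. By the
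Sobolev inequality there is a $\delta'>0$ such that $e_{m_0}\leq\delta'$
implies $\Vert V\Vert_{C^1}\leq\delta/2$ on a time slice.

We use the standard theory of quasilinear symmetric hyperbolic
systems~\cite{Kato,Majda}. It gives a unique smooth local solution, which
continues as long as its $C^1$ norm stays bounded and its values stay in a
compact subset of the region of hyperbolicity. Differentiating
(\ref{diff}), integrating by parts using the symmetry of ${\cal A}^\mu$, and
applying the Moser product and commutator inequalities, we obtain
\begin{equation}
{\dd e_m^2\over\dd t}\leq C_m\big(e_m^2+\varepsilon^2\big)\,,\qquad
m\geq m_0\,,
\end{equation}
for as long as $e_{m_0}\leq\delta'$. The constants are independent of
$\varepsilon$ and of the ball. Since $e_m(0)={\cal O}(\varepsilon)$,
Gronwall's inequality gives $e_m\leq C'_m\varepsilon$ on this interval, with
$C'_m$ depending on $t_*$. If $\varepsilon$ is small enough that
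$C'_{m_0}\varepsilon\leq\delta'/2$, the bound $\delta'$ is never reached.
The solution then exists up to $t_*$, and all the estimates hold throughout.

The Sobolev inequality now bounds every spatial derivative of $V$ by a
multiple of $\varepsilon$, and (\ref{diff}) does the same for the time
derivatives. By uniqueness in backward cones of speed $c$, the solutions
belonging to different balls agree over the intersections of the balls.
They therefore combine into a solution of (\ref{sym}) on the whole slab,
with $\Vert V\Vert_{C^n}={\cal O}(\varepsilon)$ for every $n$.

For this solution $q=\partial y$, so (\ref{matter}) holds with the true
connection of $\gamma$. The matter constraints propagate, the stress tensor
is conserved, and (\ref{wave}) implies the original equation of motion
(\ref{exact}). Finally,
\begin{equation}
\gamma_{\mu\nu}-\hat y_{\mu\nu}=(y_{\mu\nu}-\hat y_{\mu\nu})
+\varepsilon M_{AB}\,q^A_\mu q^B_\nu
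\end{equation}
is ${\cal O}(\varepsilon)$ in every $C^n$ norm, which proves (\ref{main}).

\end{document}
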